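# The elliptic lattice KdV system: Yang–Baxter map, Lagrangian multiform and finite-gap solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nijhoff, Zhang and Zhang conjectured that the elliptic lattice KdV system gives rise to a Yang–Baxter map. We prove the conjecture, give the map in closed form and show that it is quadrirational. We then settle three further questions left open in their paper. We construct a Lagrangian 2-form which obeys the closure relation and whose Euler–Lagrange equations are equivalent to the system. We find a classical $r$-matrix and prove Liouville integrability for every period. Finally, we give theta function solutions of every genus.

## 1 Introduction

The elliptic lattice KdV system of Nijhoff and Puttock [2] involves three functions $u,s,w$ of $(n,m)\in\mathbb Z^2$ and two lattice parameters $p,q$. A tilde denotes the shift in $n$ and a hat the shift in $m$. With the abbreviations

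$$a=p+u-\frac{\tilde w}{\tilde s},\quad A=p-\tilde u+\frac ws,\quad X=\frac1{s\tilde s},\qquad b=q+u-\frac{\hat w}{\hat s},\quad B=q-\hat u+\frac ws,\quad Y=\frac1{s\hat s}, \tag{1.1}$$

the system reads

$$(p+q+u-\hat{\tilde u})(p-q+\hat u-\tilde u)=p^2-q^2+g(\tilde s-\hat s)(\hat{\tilde s}-s), \tag{1.2a}$$

$$(a\tilde s-b\hat s)\hat{\tilde s}=(\hat A\hat s-\tilde B\tilde s)s,\qquad (As+\tilde b\,\hat{\tilde s})\hat s=(\hat a\,\hat{\tilde s}+Bs)\tilde s, \tag{1.2b}$$

$$aA=d_p(X),\qquad bB=d_q(Y). \tag{1.2c}$$

Here $d_p(K)=p^2-K-3e-g/K$, and $e,g$ are the moduli of the curve $\Gamma:\ x^2=X+3e+g/X$. Choosing points $(p,P)$ and $(q,Q)$ on $\Gamma$, and putting $P'=g/P$, $Q'=g/Q$, we have

$$d_p(K)=-(K-P)(K-P')/K .$$

We assume $g\ne0$ and $\kappa:=p^2-q^2\neq0$. Statements about rational maps and lattice solutions refer to generic data.

A Lax pair and soliton solutions were found in [2], and more general Cauchy matrix solutions in [3]. Nijhoff, Zhang and Zhang [1, §2.3] wrote down implicit relations between the edge quantities (1.1) and conjectured that they define a Yang–Baxter map. They named the lack of a factorisation of the Lax matrix as the obstacle to a proof. They also noted that the natural Lagrangian description fails, and posed the problems of finding an $r$-matrix and algebro-geometric solutions. More recently, Nijhoff, Sun and Zhang [4] obtained genus-one seed solutions and one-soliton solutions on them.

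In the present paper we prove the conjecture (Theorem 1) and factorise the Lax matrix. From there we obtain a Lagrangian multiform (Theorem 2) and the Liouville integrability of all periodic reductions (Theorem 3). Theorem 4 gives solutions of arbitrary genus.

Several of the tools are known. The derivation of the Yang–Baxter relation from unique refactorisation follows [5, 6]. That the Lax matrix of (1.2) is determined by its kernels at $K=P,P'$ was used in [4]. In edge variables this matrix turns out to be gauge equivalent to the lattice sine-Gordon matrix of Izergin and Korepin [7]. Our map is therefore a close relative of the intertwiners of [8] and of the two-component maps derived from quantum groups and star-triangle relations in [9, 10]. The dilogarithmic terms of our Lagrangian are of the kind found in [11, 12, 13].

## 2 The elliptic Yang–Baxter map

### 2.1 Edge variables and Lax pair

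The definitions (1.1) give identically

$$\hat A+b=\tilde B+a,\qquad B+\hat a=A+\tilde b,\qquad X\hat X=Y\tilde Y, \tag{2.1a}$$

and (1.2b) takes the form

$$\frac{\hat A}{Y}+\frac b{\hat X}=\frac{\tilde B}{X}+\frac a{\tilde Y},\qquad \hat XB+Y\hat a=\tilde YA+X\tilde b. \tag{2.1b}$$

The left side of (1.2a) equals

$$(b+\hat A)\hat a-(a+\tilde B)\tilde b=\hat ab-\tilde ba+d_p(\hat X)-d_q(\tilde Y),$$

and its right side equals $\kappa+g(1/Y+1/\tilde Y-1/X-1/\hat X)$. Thus (1.2a) becomes

$$\hat ab-\hat X-g/Y=\tilde ba-\tilde Y-g/X. \tag{2.1c}$$

Together with (1.2c) on all four edges, these are the relations which define the conjectured map of [1].

Conversely, any solution of these relations on $\mathbb Z^2$ comes from a solution of (1.2). With $U=u-w/s$ and $W=u+w/s$, one has to solve

$$s\tilde s=1/X,\qquad U+\tilde U=a-A,\qquad W-\tilde W=a+A-2p$$

and their counterparts in the $m$-direction. The compatibility conditions are exactly (2.1a).

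Let $\mathcal X_p$ be the surface $aA=d_p(X)$, $X\neq0$. To a point $\ell=(a,A,X)$ we attach the matrix

$$\mathcal L(\ell)=\begin{pmatrix}A&1-\dfrac{g}{KX}\\[6pt] K-X&a\end{pmatrix},\qquad \det\mathcal L=aA+X+\frac gX-K-\frac gK . \tag{2.2}$$

On $\mathcal X_p$ the determinant is $d_p(K)$. This is the Lax matrix of [1, 2] after the gauge transformation by $\left(\begin{smallmatrix}1&0\\ w/s&1\end{smallmatrix}\right)$. We write $\mathcal M=\mathcal L(k)$ for $k=(b,B,Y)\in\mathcal X_q$. Multiplying out,

$$\tilde{\mathcal M}\mathcal L=\begin{pmatrix}K+\tilde BA-X-\frac g{\tilde Y}+\frac{gX}{K\tilde Y}&\ \tilde B+a-\frac gK\big(\frac{\tilde B}X+\frac a{\tilde Y}\big)\\[4pt] K(A+\tilde b)-\tilde YA-X\tilde b&\ K+\tilde ba-\tilde Y-\frac gX+\frac{g\tilde Y}{KX}\end{pmatrix}.$$

Hence the zero curvature condition

$$\hat{\mathcal L}\mathcal M=\tilde{\mathcal M}\mathcal L \tag{2.3}$$

consists of (2.1) and one further relation,

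$$\hat AB-Y-g/\hat X=\tilde BA-X-g/\tilde Y. \tag{2.4}$$

### 2.2 The map and its properties

For $(\ell,\tilde k)\in\mathcal X_p\times\mathcal X_q$ put

$$d=\tilde Y-X,\qquad \gamma=Xa+\tilde Y\tilde B,\qquad \delta=X\tilde b+\tilde YA,$$

$$D_+=\delta(a+\tilde B)+\frac{g\,d^2}{X\tilde Y},\qquad D_-=\gamma(A+\tilde b)+d^2 .$$

Let $\iota(a,A,X)=(-A,-a,X)$. This is the inversion symmetry of [1].

**Theorem 1.**

(i) *The relations (2.1) determine $(\hat\ell,k)\in\mathcal X_p\times\mathcal X_q$ uniquely from $(\ell,\tilde k)$, and are equivalent to (2.3). The resulting map $R_{p,q}:(\ell,\tilde k)\mapsto(\hat\ell,k)$ is*

$$\begin{aligned}\hat a&=\tilde b+\frac{\kappa\delta}{D_+},&\qquad \hat A&=\tilde B+\frac{\kappa\gamma}{D_-},&\qquad \hat X&=\tilde Y\frac{D_+}{D_-},\\ b&=a-\frac{\kappa\gamma}{D_-},& B&=A-\frac{\kappa\delta}{D_+},& Y&=X\frac{D_+}{D_-}.\end{aligned} \tag{2.5}$$

(ii) *The map is reversible, that is, $R_{q,p}(k,\hat\ell)=(\tilde k,\ell)$. It satisfies the Yang–Baxter relation*

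$$R^{(1,2)}_{p,q}\circ R^{(1,3)}_{p,r}\circ R^{(2,3)}_{q,r}=R^{(2,3)}_{q,r}\circ R^{(1,3)}_{p,r}\circ R^{(1,2)}_{p,q}.$$

(iii) *The conjugate map $R^*_{p,q}=(\iota\times\iota)\circ R_{p,q}\circ(\iota\times\iota)$ satisfies $R_{p,q}\circ R^*_{p,q}=\mathrm{id}$. Moreover $R_{p,q}(\iota\ell,k)=(\iota\hat\ell,\tilde k)$, so that $R_{p,q}$ is quadrirational.*

*Proof.* (i) Let $d\ne0$. The last relation in (2.1a) gives $Y=\nu X$ and $\hat X=\nu\tilde Y$ for some $\nu\neq 0$. The other four relations in (2.1a,b) are then linear, with solution

$$b=a-\gamma\xi,\quad \hat A=\tilde B+\gamma\xi,\quad \hat a=\tilde b+\delta\xi',\quad B=A-\delta\xi',\qquad \xi=\frac{\nu-1}d,\quad \xi'=\frac\xi\nu .$$

We use $\xi\xi'=(\xi-\xi')/d$ and the identities

$$\gamma+da=\tilde Y(a+\tilde B),\quad \gamma-d\tilde B=X(a+\tilde B),\quad \delta+d\tilde b=\tilde Y(A+\tilde b),\quad \delta-dA=X(A+\tilde b).$$

The left side minus the right side of (2.1c) is

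$$\xi'\Big(\delta a+\frac{\gamma\delta}d+\frac{gd}X\Big)-\xi\Big(\gamma\tilde b+\frac{\gamma\delta}d+\tilde Yd\Big)=\frac{\tilde Y}d(\xi'D_+-\xi D_-).$$

In the same way, the corresponding difference for (2.4) is $X(\xi'D_+-\xi D_-)/d$. So (2.4) follows from (2.1). We also find

$$(bB+Y+g/Y)-(aA+X+g/X)=(X\xi D_--\tilde Y\xi'D_+)/d, \tag{2.6}$$

$$D_+-D_-=d\,\big[(aA+X+g/X)-(\tilde b\tilde B+\tilde Y+g/\tilde Y)\big]=\kappa d .$$

Now (2.1c) leaves two cases, $\nu=1$ and $D_+=\nu D_-$. The first gives $k=\ell$, which does not lie on $\mathcal X_q$. The second gives $\xi D_-=\xi'D_+=\kappa$, which is (2.5). In this case (2.6) equals $-\kappa$, so $k\in\mathcal X_q$. Taking determinants in (2.3) gives $\hat\ell\in\mathcal X_p$.

(ii) For the pair $(k,\hat\ell)$, the quantities $\kappa,d,\gamma,\delta,D_+,D_-$ become

$$-\kappa,\quad \nu d,\quad \nu^2\gamma,\quad \delta,\quad D_+,\quad \nu^2D_- .$$

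Inserting these in (2.5) proves reversibility. In particular, $R_{p,q}$ is birational.

Suppose first that the six zeros of $d_p,d_q,d_r$ are distinct. Then a product of three matrices (2.2), with the parameters in a prescribed order, determines its factors. Indeed, let the right-hand factor have parameter $p$. At $K=P$ and $K=P'$ the other factors are invertible, so the kernels of the product are spanned by $(a,X-P)^T$ and $(a,X-P')^T$. The two slopes determine $a$ and $X$, and hence $A$. We remove this factor and repeat the argument.

By (2.3), both sides of the Yang–Baxter relation rewrite $\mathcal L(\ell_3)\mathcal L(\ell_2)\mathcal L(\ell_1)$ as a product in the opposite order. They therefore coincide. Since (2.5) is rational in the parameters and birational for each of their values, the relation holds for all parameters.

(iii) We have $\mathcal L(\iota\ell)=-\operatorname{adj}\mathcal L(\ell)$, where adj denotes the adjugate. Taking the adjugate of (2.3) gives

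$$\mathcal L(\iota\ell)\mathcal L(\iota\tilde k)=\mathcal L(\iota k)\mathcal L(\iota\hat\ell).$$

By (i), $R_{p,q}(\iota\hat\ell,\iota k)=(\iota\ell,\iota\tilde k)$, which is the inversion relation.

Multiplying (2.3) by $\operatorname{adj}\hat{\mathcal L}$ on the left and by $\operatorname{adj}\mathcal L$ on the right gives

$$\mathcal L(\iota\hat\ell)\mathcal L(\tilde k)=\mathcal L(k)\mathcal L(\iota\ell).$$

As $Y\neq X$ generically, (i) applies again and proves the last claim. ∎

**Remark.** In [1] each edge carries a point $(x,X)\in\Gamma$, but the defining relations contain only $x^2$. Passing to the quotient by $x\to-x$, as we have done, is necessary. As a function of $a$,

$$D_+=X\tilde b\,a+\big[(q^2-3e)X+(p^2-3e)\tilde Y-2X\tilde Y-2g\big]+\tilde Y\tilde B\,d_p(X)/a .$$

Its two zeros are generically simple, as one sees by evaluating the discriminant at $X=P$. They are not zeros of $D_-=D_+-\kappa d$. Hence $\hat x^2=\hat X+3e+g/\hat X$ has simple poles in $a$, and $\hat x$ is not a rational function of the data on $\mathbb C\times\Gamma$.

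## 3 Lagrangian structure

In this section we assume that $P,P',Q,Q'$, and their analogues for further lattice directions, are distinct.

### 3.1 Factorisation of the Lax matrix

Introduce

$$F_\alpha(t)=\begin{pmatrix}t&1\\ K&\alpha/t\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\ K&0\end{pmatrix}.$$

Then $J^2=K$ and $F_\alpha(t)J^{-1}=J^{-1}F_\alpha(\alpha/t)$. Direct multiplication shows that

$$\mathcal L=J^{-1}F_{P'}(-X/t)\,F_P(t),\qquad t=(P-X)/a. \tag{3.1}$$

The same formula holds for $\mathcal M$, with $Q$ and $r=(Q-Y)/b$ in place of $P$ and $t$.

The $F_\alpha$ are Lax matrices of lattice modified KdV type. They obey the familiar exchange rule

$$F_\alpha(x)F_\beta(y)=F_\beta(y')F_\alpha(x'),\qquad x'y'=xy=:M,\qquad \frac{x'}y=\frac x{y'}=\frac{M+\alpha}{M+\beta}. \tag{3.2}$$

The determinant of $F_\alpha(t)$ is $\alpha-K$, and its kernel at $K=\alpha$ is spanned by $(1,-t)^T$. As before, a product of such matrices with distinct indices in a given order determines its factors.

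### 3.2 Four-leg form

Define new edge variables and two Möbius functions by

$$\rho=st=\frac{s(P-X)}a,\qquad \mu=sr=\frac{s(Q-Y)}b,\qquad f(z)=\frac{1-z/Q}{1-z/P},\qquad h(z)=\frac{1-PQz}{1-gz}.$$

**Lemma.** *The relations (2.1) hold on a face if and only if there is a number $\zeta$ such that*

$$\frac\rho\mu=f(s/\zeta),\qquad \rho\tilde\mu=h(\zeta\tilde s),\qquad \mu\hat\rho=h(\zeta\hat s),\qquad \frac{\hat\rho}{\tilde\mu}=f(\hat{\tilde s}/\zeta). \tag{3.3}$$

*Proof.* By (3.1), equation (2.3) multiplied by $K$ reads

$$F_{Q'}\Big(-\frac{Q'\tilde r}{\tilde Y}\Big)F_Q\Big(\frac Q{\tilde r}\Big)F_{P'}\Big(-\frac Xt\Big)F_P(t)=F_{P'}\Big(-\frac{P'\hat t}{\hat X}\Big)F_P\Big(\frac P{\hat t}\Big)F_{Q'}\Big(-\frac Yr\Big)F_Q(r).$$

Exchange the two middle factors on each side. By uniqueness of factorisation, the two right-hand pairs are then related by (3.2), and so are the two left-hand pairs.

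Write the common value of $M$ for the right-hand pairs as $M_0=-PQ\zeta/s$. This defines $\zeta$. Then $t/r=(M_0+P)/(M_0+Q)$, which is the first equation of (3.3).

The middle exchange on the left side has $M_1=-Q/(\rho\tilde\mu)$ and produces the factor $F_Q(M_0/t)$. Hence

$$\frac{M_1+Q}{M_1+P'}=-\frac{M_0}X=PQ\zeta\tilde s .$$

This is the second equation. The third follows by symmetry.

The product of all four arguments is $gX/\tilde Y=g\hat{\tilde s}/s$, and exchanges do not alter it. So the left-hand pairs have $M_2=-g\hat{\tilde s}/(PQ\zeta)$. The rule (3.2) gives

$$\frac{Q\hat\rho}{P\tilde\mu}=\frac{M_2+P'}{M_2+Q'},$$

which is the fourth equation.

Conversely, given $s,\tilde s,\hat s,\rho,\mu$, the equations (3.3) determine $\zeta,\tilde\mu,\hat\rho,\hat{\tilde s}$ uniquely, one after another. By Theorem 1(iii), the relations (2.1) have a solution with the same data. That solution satisfies (3.3), so the two coincide. ∎

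### 3.3 The Lagrangian 2-form

We regard $s$ as a field on the vertices and $\zeta$ as a field on the faces, and put

$$\mathscr L_{pq}=\phi(s/\zeta)-\phi(\hat{\tilde s}/\zeta)+\psi(\zeta\tilde s)-\psi(\zeta\hat s), \tag{3.4}$$

$$\phi(z)=\mathrm{Li}_2(z/P)-\mathrm{Li}_2(z/Q),\qquad \psi(z)=\mathrm{Li}_2(gz)-\mathrm{Li}_2(PQz).$$

This expression changes sign when the two directions are interchanged. Also $z\phi'=\log f$ and $z\psi'=\log h$.

To remove the ambiguity of the logarithms, the Euler–Lagrange equations of an action $S$ are taken in the exponentiated form $\exp(s\,\partial_sS)=\exp(\zeta\,\partial_\zeta S)=1$. See [14] for a discussion of branches in this context.

**Theorem 2.**

(i) *Every solution of (1.2) gives, through (3.3), a solution $(s,\zeta)$ of the Euler–Lagrange equations of $\sum_{\mathbb Z^2}\mathscr L_{pq}$. Every solution of these equations arises in this way.*

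(ii) *A solution of (1.2) on a multidimensional lattice satisfies the Euler–Lagrange equations on every oriented quad surface. It also obeys the closure relation*

$$\Delta_{p_1}\mathscr L_{p_2p_3}+\Delta_{p_2}\mathscr L_{p_3p_1}+\Delta_{p_3}\mathscr L_{p_1p_2}=0, \tag{3.5}$$

*where $\Delta_{p_i}$ is the forward difference in direction $i$. The branches in (3.5) are the principal ones in the region of small $s$ described below, and are continued analytically from there.*

*Proof.* (i) Label each face by its lower left vertex. The Euler–Lagrange equations on a face and at a vertex $s=s_{n,m}$ are

$$f(s/\zeta)\,h(\zeta\hat s)=f(\hat{\tilde s}/\zeta)\,h(\zeta\tilde s), \tag{3.6a}$$

$$f(s/\zeta_{n,m})\,h(s\zeta_{n-1,m})=f(s/\zeta_{n-1,m-1})\,h(s\zeta_{n,m-1}). \tag{3.6b}$$

Under (3.3), both sides of (3.6a) equal $\rho\hat\rho$, and both sides of (3.6b) equal $\rho_{n,m}\rho_{n-1,m}$.

Conversely, let $(s,\zeta)$ be given, and regard (3.3) as equations for $\rho$ and $\mu$. Raise $\rho_{n,m}$ and $\mu_{n,m}$ to the power $(-1)^{n+m}$. Each equation then prescribes the ratio of the unknowns on two edges that meet at a corner of a face.

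The edges and corners form a planar graph whose elementary cycles surround the faces and the vertices of $\mathbb Z^2$. The compatibility conditions on these cycles are precisely (3.6a) and (3.6b). Hence $\rho$ and $\mu$ exist. The Lemma and §2.1 now give a solution of (1.2) with the prescribed $s$ and $\zeta$.

(ii) Attach to an edge the 1-form $\vartheta(\ell)=\log\rho\;\mathrm d\log(s\tilde s)$, and use $\mu$ in the same way for the other direction. By (3.3), the differential of (3.4) in all five variables, evaluated on a solution, is

$$\mathrm d\mathscr L_{pq}=\vartheta(\ell)+\vartheta(\tilde k)-\vartheta(k)-\vartheta(\hat\ell), \tag{3.7}$$

for consistent branches of the logarithms. On an oriented surface the contributions of each interior edge cancel. This gives the Euler–Lagrange equations.

By Theorem 1, solutions on a cube are parametrised by the values of $s$ and $\rho$ along a path of three edges joining opposite vertices. Put $s=\epsilon\sigma$, $\rho=1+\epsilon\rho_1$ and $\mu=1+\epsilon\mu_1$. As $\epsilon\to0$, the equations (3.3) become

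$$\rho_1-\mu_1=c\sigma/\zeta,\quad \rho_1+\tilde\mu_1=c'\zeta\tilde\sigma,\quad \mu_1+\hat\rho_1=c'\zeta\hat\sigma,\quad \hat\rho_1-\tilde\mu_1=c\hat{\tilde\sigma}/\zeta,$$

where $c=1/P-1/Q$ and $c'=g-PQ$ are nonzero. These equations relate the data on the two paths round a face birationally.

Take the rescaled data in a small ball about a generic point, and let $\epsilon$ be small. All six face variables then have finite nonzero limits. All arguments of the dilogarithms are $O(\epsilon)$, and all edge variables are $1+O(\epsilon)$.

In this connected region (3.7) holds with principal branches. Summing it over the six faces shows that the left side of (3.5) is constant. This side tends to zero with $\epsilon$, so it vanishes. ∎

Since $\rho=(P-X)/(Xa\tilde s)$, we have

$$\omega(\ell):=\mathrm d\vartheta(\ell)=\mathrm d\log(a\tilde s)\wedge\mathrm d\log X .$$

Differentiating (3.7) gives the conservation law

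$$\omega(\ell)+\omega(\tilde k)=\omega(k)+\omega(\hat\ell). \tag{3.8}$$

This identity is rational, so it holds for all values of the parameters.

## 4 The $r$-matrix and periodic reductions

### 4.1 Phase space

Consider a staircase whose $j$-th edge joins the vertices $j-1$ and $j$ and carries $\ell_j=(a_j,A_j,X_j)\in\mathcal X_{p_j}$. We impose $\ell_{j+N}=\ell_j$ and $p_{j+N}=p_j$, with $N\ge2$. An edge traversed backwards is represented by $\iota\ell$. The vertex values satisfy $s_{j-1}s_j=1/X_j$.

Two operations act on such data. A *flip* refactorises two adjacent edges by (2.5), and the *rotation* is $j\mapsto j+1$. The lattice shifts of the periodic reductions of [15] and the transfer maps of [5] are compositions of these operations.

We work where all $a_j\neq0$ and define the phase space $\mathcal P$ as follows.

- For odd $N$, let $\mathcal P=\prod_j\mathcal X_{p_j}$. We choose $s_N=s_0$, which fixes the $s_j$ up to a common sign.
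- For even $N$, flips preserve
$$\chi=\frac{s_N}{s_0}=\frac{X_1X_3\cdots X_{N-1}}{X_2X_4\cdots X_N},$$
and the rotation inverts it. We fix the pair $\{\chi,\chi^{-1}\}$ and take the quotient by the scaling $a_j\to c^{(-1)^j}a_j$, $A_j\to c^{-(-1)^j}A_j$. By (2.5), this scaling commutes with flips.

In both cases $\dim\mathcal P=2(2L+1)$, where $L=\lfloor(N-1)/2\rfloor$. Put

$$\Omega=\sum_{j=1}^N\mathrm d\log(a_js_j)\wedge\mathrm d\log X_j,\qquad \operatorname{tr}\big(\mathcal L(\ell_N)\cdots\mathcal L(\ell_1)\big)=\sum_kI_kK^k .$$

For even $N$, the scaling, or a different choice of $s_0$, changes $\Omega$ by a multiple of $\mathrm d\log c\wedge\mathrm d\log\chi=0$. The scaling conjugates the monodromy matrix by a diagonal matrix. Thus $\Omega$ and the $I_k$ are defined on $\mathcal P$.

### 4.2 Liouville integrability

**Theorem 3.** *For all $N\ge2$ and all parameters $p_j$, the form $\Omega$ is symplectic. Flips and the rotation preserve $\Omega$ and the $I_k$. The functions $I_{-L},\dots,I_L$ are independent and in involution. Hence all periodic staircase reductions of (1.2) and all transfer maps of $R_{p,q}$ are Liouville integrable on $\mathcal P$.*

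*Proof. Invariance.* Flips preserve $\Omega$ by (3.8), and the rotation preserves it because $s_{j+N}/s_j$ is constant. The trace is preserved by (2.3) and cyclicity.

*The $r$-matrix.* Locally put $S_j=\operatorname{diag}(s_j^{1/2},s_j^{-1/2})$ and $v_j=s_{j-1}^{-1/2}s_j^{-1/2}$, so that $v_j^2=X_j$. Then

$$\mathcal L_j^\circ=S_j^{-1}\mathcal L(\ell_j)S_{j-1}=\begin{pmatrix}A_j^\circ&v_j-g/(Kv_j)\\ K/v_j-v_j&a_j^\circ\end{pmatrix},\qquad a_j^\circ=a_js_jv_j,\quad a_j^\circ A_j^\circ=d_{p_j}(X_j).$$

This is the Izergin–Korepin matrix [7]. In these variables $\Omega=\sum_j\mathrm d\log a_j^\circ\wedge\mathrm d\log X_j$ is canonical.

For odd $N$, the $(a_j^\circ,X_j)$ are local coordinates on $\mathcal P$. For even $N$, the scaling is the Hamiltonian flow of $\log\chi$, so $\mathcal P$ is locally the symplectic reduction of the canonical space at a level of $\chi$. In both cases $\Omega$ is nondegenerate.

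Variables on different edges of the canonical space commute. On one edge,

$$\{a^\circ,v\}=\tfrac12a^\circ v,\qquad \{A^\circ,v\}=-\tfrac12A^\circ v,\qquad \{A^\circ,a^\circ\}=v^2-g/v^2 .$$

These brackets can be written as

$$\{\mathcal L^\circ(K)\overset{\otimes}{,}\mathcal L^\circ(K')\}=[\,\mathbf r(K,K'),\ \mathcal L^\circ(K)\otimes\mathcal L^\circ(K')\,], \tag{4.1}$$

$$\mathbf r=\frac{\tfrac12(K+K')(e_{11}\otimes e_{11}+e_{22}\otimes e_{22})+K'e_{12}\otimes e_{21}+Ke_{21}\otimes e_{12}}{K-K'},$$

where the $e_{ij}$ are the matrix units. To check this, denote the upper and lower off-diagonal entries by $\beta,\gamma$ at $K$ and by $\beta',\gamma'$ at $K'$. Up to antisymmetry, the nonzero entries of (4.1) reduce to

$$K\beta-\tfrac12(K+K')\beta'=\tfrac12(K-K')\,v\partial_v\beta',\qquad \tfrac12(K+K')\gamma'-K'\gamma=\tfrac12(K-K')\,v\partial_v\gamma',$$

$$K'\gamma\beta'-K\beta\gamma'=(K-K')(v^2-g/v^2).$$

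All three follow by substitution.

By the Leibniz rule, (4.1) also holds for $T^\circ=\mathcal L_N^\circ\cdots\mathcal L_1^\circ$. We have $\sum I_kK^k=\operatorname{tr}(CT^\circ)$, where $C=S_0^{-1}S_N$ is a constant diagonal matrix. Since $[\mathbf r,C\otimes C]=0$, these traces commute for different values of $K$. For even $N$ they are invariant under the scaling, so they also commute after reduction.

*Independence.* Replace $a_j,A_j$ by $a_j/\epsilon,\ \epsilon A_j$ and expand the trace in products of matrix entries. A term with $k$ upper off-diagonal entries also has $k$ lower ones, and contains only the powers $K^{-k},\dots,K^k$. If it has $i$ factors $A_j$, its order is $\epsilon^{2k+2i-N}$. Therefore, for $1\le k\le L$ and $\epsilon\to0$,

$$\epsilon^NI_0\to\Pi,\qquad \epsilon^{N-2k}I_k\to\Pi\,m_k(y),\qquad \epsilon^{N-2k}I_{-k}\to\Pi\,m_k(z).$$

Here

$$\Pi=\prod_j a_j,\qquad y_j=\frac1{a_ja_{j+1}},\qquad z_j=g\,y_j\frac{X_{j+1}}{X_j},$$

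and $m_k$ is the sum of all products of $k$ variables no two of whose indices are cyclically adjacent. It suffices to show that these limits are independent.

For fixed $\Pi$, the vectors $y$ and $z$ vary independently, each over a torus $\mathbb T$. For odd $N$ this torus is defined by fixing the product of all entries. For even $N$ it is defined by fixing the products of the odd and of the even entries. So we need $m_1,\dots,m_L$ to be independent on any such torus.

By homogeneity we may replace $\mathbb T$ by $\lambda\mathbb T$ with $\lambda$ small. Keep $y_1,y_3,\dots,y_{2L-1}$ as free variables of order one. The constraints can be met with all other entries tending to zero as $\lambda\to0$: take them equal for odd $N$, and take the even ones equal for even $N$.

The $m_k$ then tend to the elementary symmetric functions of the $L$ free variables. Their Jacobian is a nonzero Vandermonde determinant, which proves independence. ∎

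## 5 Algebro-geometric solutions

We use the Baker–Akhiezer method (cf. [16]) and standard properties of theta functions and the prime form $E$ [17]. Assume $P\ne P'$ and $Q\ne Q'$. For any $G\geq 1$ let

$$\mathcal C:\quad y^2=K\prod_{i=1}^{2G}(K-K_i),$$

with arbitrary distinct nonzero $K_i$. This curve has genus $G$ and need not be related to $\Gamma$.

Let $O$ be the branch point over $K=0$, and let $\mathcal A$ be the Abel map based at $\infty$. Take as first $a$-cycle the lift of an arc from $\infty$ to $0$. Along this arc, $\Delta=\mathcal A(O)$ satisfies $2\Delta\in\mathbb Z^G$.

Choose points $\xi_P,\xi_{P'}$ over $P,P'$, and fix lifts of all marked points to the universal cover. A constant multiple $\lambda$ of $E(\xi,O)/E(\xi,\infty)$ satisfies $\lambda^2=K$. Put

$$f_p(\xi)=\mathrm{const}\cdot\frac{E(\xi,\xi_P)E(\xi,\xi_{P'})}{E(\xi,\infty)E(\xi,O)},\qquad \mathbf U_p=\mathcal A(\xi_P)+\mathcal A(\xi_{P'})-\Delta .$$

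The normalisation of $f_p$ and the constants $c_p,\eta_p$ are defined by

$$f_p=\lambda+c_p+O(\lambda^{-1})\ \text{ at }\infty,\qquad f_p=\eta_p\lambda^{-1}+O(1)\ \text{ at }O .$$

Define $f_q,\mathbf U_q,c_q,\eta_q$ in the same way. Write $\mathcal A(\xi)=\mathbf W/\lambda+O(\lambda^{-2})$ at $\infty$, and let $\partial$ be the derivative along $\mathbf W$.

**Theorem 4.** *We have $\eta_p^2=\eta_q^2=g$. For generic $Z_0\in\mathbb C^G$ and $Z=Z_0+n\mathbf U_p+m\mathbf U_q$, the functions*

$$s=\frac{(\eta_q/\eta_p)^m}{\sqrt{-\eta_p}}\,\frac{\theta(Z+\Delta)}{\theta(Z)},\qquad u=n(p-c_p)+m(q-c_q)-\partial\log\theta(Z),$$

$$w=s\,\big[\,n(p-c_p)+m(q-c_q)-\partial\log\theta(Z+\Delta)\,\big]$$

*solve the system (1.2).*

*Proof.* For $l\in\mathbb Z$ put

$$\Psi_l(\xi)=\lambda^lf_p^nf_q^m\,\frac{\theta(\mathcal A(\xi)+Z+l\Delta)\,\theta(Z_0)}{\theta(\mathcal A(\xi)+Z_0)\,\theta(Z+l\Delta)} .$$

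The multipliers of the prime forms cancel those of the theta functions, so $\Psi_l$ is meromorphic on $\mathcal C$. Moreover $\Psi_{l+2}=K\Psi_l$.

Let $\mathcal D$ be the divisor of zeros of $\theta(\mathcal A(\xi)+Z_0)$. The divisor of $\Psi_l$ is at least

$$-\mathcal D+l(O-\infty)+n(\xi_P+\xi_{P'}-O-\infty)+m(\xi_Q+\xi_{Q'}-O-\infty). \tag{5.1}$$

Since $\theta(Z+l\Delta)\ne0$, Riemann's theorem shows that a function satisfying (5.1) vanishes identically if its coefficient of $\lambda^{n+m+l}$ at $\infty$ is zero.

The expansions at $\infty$ and at $O$ are

$$\Psi_l=\lambda^{n+m+l}(1+\alpha_l/\lambda+\dots),\qquad \Psi_l=\lambda^{l-n-m}(h_l+\dots),$$

with

$$\alpha_l=nc_p+mc_q+\partial\log\frac{\theta(Z+l\Delta)}{\theta(Z)}+\partial\log\theta(Z)-\partial\log\theta(Z_0),$$

$$h_l=\eta_p^n\eta_q^m\,\frac{\theta(Z_0)}{\theta(Z_0+\Delta)}\,\varsigma^{(-1)^l},\qquad \varsigma=\frac{\theta(Z+\Delta)}{\theta(Z)} .$$

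It follows that

$$\tilde\Psi_l=\Psi_{l+1}+(\tilde\alpha_l-\alpha_{l+1})\Psi_l+(\tilde h_l/h_{l-1})\Psi_{l-1},$$

because the difference of the two sides satisfies (5.1) and has zero leading coefficient at $\infty$. Taking $l=0,1$, we obtain for $\Psi=(\Psi_0,\Psi_1)^T$

$$\tilde\Psi=\begin{pmatrix}A&1+\eta_p\varsigma\tilde\varsigma/K\\ K+\eta_p/(\varsigma\tilde\varsigma)&a\end{pmatrix}\Psi,\qquad A=\tilde\alpha_0-\alpha_1,\quad a=\tilde\alpha_1-\alpha_0. \tag{5.2}$$

The determinant of this matrix has the form $\mathrm{const}-K-\eta_p^2/K$. At $\xi_P$ and $\xi_{P'}$, the vector $\Psi/(f_p^nf_q^m)$ is finite and nonzero for generic $Z_0$, while $\tilde\Psi/(f_p^nf_q^m)$ vanishes. So the determinant vanishes at $K=P$ and $K=P'$, and therefore equals $d_p(K)$.

Hence $\eta_p^2=g$, and the matrix in (5.2) is $\mathcal L(a,A,X)$ with $X=-\eta_p/(\varsigma\tilde\varsigma)$ and $(a,A,X)\in\mathcal X_p$. The $m$-direction is treated in the same way.

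The ratio $\Psi_1/\Psi_0$ has a simple pole at the branch point $\infty$, so it is not a rational function of $K$. The identity $(\hat{\mathcal L}\mathcal M-\tilde{\mathcal M}\mathcal L)\Psi=0$ therefore implies (2.3).

Finally, up to a common additive constant, the stated fields satisfy $u=np+mq-\alpha_0$ and $w/s=np+mq-\alpha_1$. They also satisfy $s\tilde s=1/X$ and $s\hat s=1/Y$. Their edge variables (1.1) are thus those just constructed, and (1.2) follows from §2.1. ∎

**Remark.** For $G=1$ these formulas have the shape of the seed solutions of [4]. The spectral curves used there form a one-parameter family, whereas here both $K_1$ and $K_2$ are free.

## 6 Discussion

The results above rest on writing the Lax pair in the edge variables (1.1). In these variables the implicit relations of [1] become a refactorisation problem with the explicit solution (2.5). The factorisation (3.1) uses the points $(p,P)$ and $(p,g/P)$ of $\Gamma$, and it introduces the face variable $\zeta$ needed for the variational description.

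Some questions of [1] are not addressed here: a bilinear equation for the $\tau$-function, a loop group description of the matrix reduction, and the relation to KP systems of Landau–Lifschitz type. We have also not shown that the solutions of Theorem 4 exhaust the generic periodic solutions. It would be interesting to know whether a continuum limit of (3.4) gives a Lagrangian for the elliptic generating PDE of [1].

## References

[1] F. W. Nijhoff, C. Zhang, D.-J. Zhang, The elliptic lattice KdV system revisited, arXiv:2502.12332.

[2] F. W. Nijhoff, S. E. Puttock, On a two-parameter extension of the lattice KdV system associated with an elliptic curve, *J. Nonlinear Math. Phys.* 10, Suppl. 1 (2003) 107; arXiv:nlin/0212041.

[3] Y.-Y. Sun, D.-J. Zhang, F. W. Nijhoff, The Sylvester equation and the elliptic Korteweg–de Vries system, *J. Math. Phys.* 58 (2017) 033504.

[4] F. W. Nijhoff, Y.-Y. Sun, D.-J. Zhang, Elliptic seed and soliton solutions of the discrete and continuous elliptic KdV systems, arXiv:2612.12792.

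[5] A. P. Veselov, Yang–Baxter maps and integrable dynamics, *Phys. Lett. A* 314 (2003) 214.

[6] T. E. Kouloukas, V. G. Papageorgiou, Poisson Yang–Baxter maps with binomial Lax matrices, arXiv:1106.0214.

[7] A. G. Izergin, V. E. Korepin, The lattice quantum sine-Gordon model, *Lett. Math. Phys.* 5 (1981) 199.

[8] V. V. Bazhanov, Yu. G. Stroganov, Chiral Potts model as a descendant of the six-vertex model, *J. Stat. Phys.* 59 (1990) 799.

[9] V. V. Bazhanov, S. M. Sergeev, Yang–Baxter maps, discrete integrable equations and quantum groups, arXiv:1501.06984.

[10] A. P. Kels, Two-component Yang–Baxter maps and star-triangle relations, arXiv:1910.03562.

[11] V. V. Bazhanov, V. V. Mangazeev, S. M. Sergeev, Faddeev–Volkov solution of the Yang–Baxter equation and discrete conformal symmetry, *Nucl. Phys. B* 784 (2007) 234.

[12] S. Lobb, F. W. Nijhoff, Lagrangian multiforms and multidimensional consistency, *J. Phys. A* 42 (2009) 454013.

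[13] A. I. Bobenko, Yu. B. Suris, On the Lagrangian structure of integrable quad-equations, arXiv:0912.2464.

[14] J. J. Richardson, M. Vermeeren, Discrete Lagrangian multiforms for ABS equations I: quad equations, arXiv:2501.13012.

[15] V. G. Papageorgiou, F. W. Nijhoff, H. W. Capel, Integrable mappings and nonlinear integrable lattice equations, *Phys. Lett. A* 147 (1990) 106.

[16] I. Krichever, P. Wiegmann, A. Zabrodin, Elliptic solutions to difference non-linear equations and related many-body problems, arXiv:hep-th/9704090.

[17] J. D. Fay, *Theta Functions on Riemann Surfaces*, Lecture Notes in Mathematics 352, Springer, 1973.
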